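# Probabilistic choice, quantum cpos and the Löwner order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum cpos were introduced by Kornell, Lindenhovius and Mislove as a foundation for recursion in quantum programming. It has been an open problem to equip them with a probabilistic powerdomain monad. We show that this is impossible. Every commutative monad on quantum cpos that interprets a coin, and places divergence below termination, identifies programs with different termination probabilities. The same holds for every strong monad in which two tosses of the coin can be exchanged. The proof treats the Kleisli category as enriched in classical posets, with classical wires as copowers. Using Gleason's theorem, we show that in any such enrichment a fair coin forces the strict Löwner order on effects. Finally, we use Day's construction to obtain a different category of ordered quantum sets, on which the desired monad exists.

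## Introduction

A program that prepares a qubit, rotates it and measures it has tossed a coin. A program that uses recursion may diverge. Writing $\oplus$ for fair choice and $\Omega$ for divergence, any quantum language with recursion can therefore express

$$M_1=(\mathsf{skip}\oplus\Omega)\oplus(\Omega\oplus\Omega),\qquad M_2=(\mathsf{skip}\oplus\mathsf{skip})\oplus(\Omega\oplus\Omega).$$

These programs terminate with probabilities $\frac14$ and $\frac12$, and a denotational semantics has to tell them apart. In classical domain theory this is the job of the probabilistic powerdomain [JP89].

Quantum cpos [KLM21, KLM24] are a noncommutative version of $\omega$-complete partial orders. Their category $\mathbf{qCPO}$ is symmetric monoidal closed and supports recursive terms and types. Its morphisms include unitaries and projective measurements, but not the preparation of a qubit. To run circuits one needs a probabilistic monad.

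Such a monad exists on unordered quantum sets, where its Kleisli maps are the normal completely positive subunital maps [JKLMZ22]. Constructing one on quantum cpos was left open in [KLM21, KLM24]. In this paper we settle that problem negatively, and we show what has to change for a positive answer.

### Enrichment and copowers

Our starting point is an idea of Rennela and Staton [RS20]. The circuits between two wire types form an object of a classical host category, and classical wires are copowers. Each object is then seen through a copower-preserving presheaf of circuits.

We use this structure as a constraint. A coin in the host chooses between any two circuits, including two measurements that do not commute. Enrichment makes the choice monotone, and copowers determine it on commuting measurements. Six vectors in $\mathbb C^3$ show that these requirements conflict with the order of a quantum cpo.

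**Corollary 3.2** (paraphrased). *No commutative monad on $\mathbf{qCPO}$ is adequate for coin tossing and divergence. Nor is any strong monad in which two tosses of the coin can be exchanged.*

No equation of quantum mechanics is assumed here, and the programs that get identified are classical. If the coin is also symmetric, then $M_1$ and $M_2$ have the same denotation. Under the usual further laws, probabilistic choice becomes the binary join (Corollary 3.3).

### The order that a coin forces

The order of a quantum cpo compares real-valued observables by Olson's spectral order [Ols71]. First-order quantum semantics uses the Löwner order instead [Sel04]. We show that the second choice cannot be avoided.

**Theorem 4.1** (paraphrased). *In any order-enriched model with projective measurements and a fair coin, the order on effects in dimension at least three contains the strict Löwner order.*

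### A positive answer for a different order

Quantum sets themselves are not the obstacle. We apply the completion used in [RS20], with all finite colimits in place of copowers. The result is a category of quantum sets in which the order is placed directly on generalised points.

**Theorem 5.2** (paraphrased). *There is a cpo-enriched, symmetric monoidal closed category of ordered quantum sets with a commutative monad whose Kleisli maps between quantum sets are the normal completely positive subunital maps, in the Löwner order.*

*Relation to previous work.* Quantum posets are based on Weaver's quantum relations [Wea12, Kor20, KLM22]. The description of quantum operations as Kleisli maps goes back to Westerbaan [Wes17]. For classical domains the answers are positive: there are commutative probabilistic monads on dcpos [JLMZ21], and the Jung–Tix problem has recently been solved [CKL26]. We know of no earlier obstruction for quantum cpos.

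The closest negative results are of two kinds. Bădescu and Panangaden showed that *quantum* alternation is not monotone for the Löwner order [BP15]. Our choice is classical, and it is monotone for that order. Reyes, and van den Berg and Heunen, used the Kochen–Specker theorem to obstruct noncommutative spectrum functors [Rey12, BH14].

The vectors in Section 3 come from the eight-vertex configuration of Kochen and Specker [KS67]. The cancellation argument in Section 4 is standard for ordered monoids (e.g. [Fri17]). Section 5 applies known categorical machinery, and presheaves on quantum operations have been used before [MSS13, RS20, TA24]. The main new results are those of Sections 3 and 4.

## 1. Quantum cpos and coins

### 1.1. Preliminaries

*Quantum sets* [Kor20]. A quantum set $\mathcal X$ is a family of nonzero finite-dimensional Hilbert spaces, called its atoms. It is *finite* if it has finitely many atoms. We write $\ell^\infty(\mathcal X)$ for the W\*-algebra product of the algebras $L(X)$ over the atoms $X$.

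A *relation* $R:\mathcal X\to\mathcal Y$ assigns a subspace $R(X,Y)\subseteq L(X,Y)$ to each pair of atoms. Relations are ordered by inclusion, composed by taking spans of products, and reversed by taking adjoints ($R^\dagger$). The identity relation $I$ consists of the scalar operators on each atom.

A *function* is a relation $F$ with $I\le F^\dagger F$ and $FF^\dagger\le I$. Functions $\mathcal X\to\mathcal Y$ correspond to normal unital $*$-homomorphisms $\ell^\infty(\mathcal Y)\to\ell^\infty(\mathcal X)$. They form a symmetric monoidal category $\mathbf{qSet}$, with the tensor product taken atom by atom.

We write $H$ for the quantum set whose only atom is $H$, and $\mathbf 1$ for $\mathbb C$. A set $S$ gives a quantum set $\underline S$ with a one-dimensional atom for each element. A function $H\to\underline S$ is a projective measurement $(P_s)_{s\in S}$. As a relation, its component at $s$ consists of the functionals $\langle\xi|$ with $\xi\in P_sH$. A *point* of $\mathcal X$ is a function $\mathbf 1\to\mathcal X$.

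*Quantum posets* [KLM22]. A quantum poset is a quantum set with a relation $R$ such that $I\le R$, $RR\le R$ and $R\wedge R^\dagger\le I$. Ordinary posets give examples. A quantum set with no specified order carries $R=I$. A function $F:(\mathcal X,R)\to(\mathcal Y,R')$ is *monotone* if $FR\le R'F$. This gives a symmetric monoidal category $\mathbf{qPOS}$.

Parallel functions into $(\mathcal X,R)$ are partially ordered by

$$F\sqsubseteq G\iff GF^\dagger\le R\iff G\le RF\iff RG\le RF.$$

This order is preserved by precomposition with functions and by postcomposition with monotone functions.

*Quantum cpos* [KLM24]. An increasing sequence of functions $K_n:H\to(\mathcal X,R)$ has *limit* $K$ if $RK=\bigwedge_nRK_n$. A quantum cpo is a quantum poset in which every such sequence has a limit, for every finite-dimensional $H$. Quantum cpos and monotone limit-preserving functions form a symmetric monoidal subcategory $\mathbf{qCPO}$ of $\mathbf{qPOS}$. It is enriched in the category $\mathbf{CPO}$ of $\omega$-complete posets.

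### 1.2. Categories of quantum domains

Our negative results also apply to variations on $\mathbf{qCPO}$.

**Definition 1.1.** A *category of quantum domains* is a symmetric monoidal subcategory $\mathbf K\subseteq\mathbf{qPOS}$ that contains every finite quantum poset, and every monotone function from a finite quantum poset to an object of $\mathbf K$.

**Lemma 1.2.** *Both $\mathbf{qPOS}$ and $\mathbf{qCPO}$ are categories of quantum domains.*

*Proof.* Only $\mathbf{qCPO}$ needs an argument. Let $K_n:H\to(\mathcal X,R)$ be an increasing sequence with $\mathcal X$ finite. The relations $RK_n$ decrease inside a finite-dimensional space, so they are eventually constant. By antisymmetry of $\sqsubseteq$, so are the $K_n$. Such a sequence has its final value as its limit, and every monotone function preserves this limit. ∎

We need only two facts about quantum orders. The first says that tensoring with a classical poset is a copower.

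**Lemma 1.3.** *Let $W$ be a finite quantum set, $S$ a finite poset and $(\mathcal X,R)$ a quantum poset. A function $\Phi:W\otimes\underline S\to\mathcal X$ is monotone if and only if its components $\Phi_s:W\to\mathcal X$ satisfy $\Phi_s\sqsubseteq\Phi_t$ whenever $s\le t$.*

*Proof.* The domain is a disjoint union of copies of $W$. Its order relates the $s$-th copy to the $t$-th by $I_W$ if $s\le t$, and by zero otherwise. On the $s$-th copy, monotonicity therefore reads $\bigvee_{t\ge s}\Phi_t\le R\Phi_s$. ∎

The second says that an inequality between measurements is inherited by every pair of non-orthogonal outcomes.

**Lemma 1.4.** *Let $P:H\to\underline S$ and $Q:H\to\underline{S'}$ be measurements, and let $x:\underline S\to\mathcal X$ and $y:\underline{S'}\to\mathcal X$ be families of points of a quantum poset $(\mathcal X,R)$. If $xP\sqsubseteq yQ$ and $Q_tP_s\ne0$, then $x_s\sqsubseteq y_t$.*

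*Proof.* The $(s,t)$ component of $QP^\dagger$ is spanned by the scalars $\langle\zeta|\xi\rangle$ with $\xi\in P_sH$ and $\zeta\in Q_tH$. It is nonzero because $Q_tP_s\neq0$. Regarding $s$ and $t$ as points, we have $ts^\dagger\le QP^\dagger$. Hence

$$y_tx_s^\dagger=y\,ts^\dagger x^\dagger\le yQP^\dagger x^\dagger\le R.\qquad∎$$

### 1.3. Coins

Let $T$ be a strong monad on a category of quantum domains, with unit $\eta$ and strength $\tau:\mathcal W\otimes T\mathcal X\to T(\mathcal W\otimes\mathcal X)$. We write $\bullet$ for Kleisli composition, and $2=\{0,1\}$.

**Definition 1.5.** A *coin* is a point $c:\mathbf 1\to T\underline2$. Tossing it twice gives

$$c^{(2)}=[T\iota_0\circ c,\;T\iota_1\circ c]\bullet c\;:\;\mathbf 1\to T(\underline{2\times2}),\qquad\text{where }\iota_i(j)=(i,j).$$

The coin is:

- *exchangeable* if $c^{(2)}$ is invariant under swapping the two coordinates;
- *symmetric* if $c$ is invariant under negation of $2$;
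- *discardable* if $T(!)\circ c=\eta$, where $!:\underline2\to\mathbf 1$.

If $T$ is commutative then every coin is exchangeable. Indeed, $c^{(2)}$ and its swap are the two double strengths applied to $c\otimes c$.

## 2. Choice in enriched categories

### 2.1. From monads to presheaves

Let $\mathbf F$ be the category of finite quantum sets and functions. The copower of $W$ by a finite set $S$ is $W\otimes\underline S$. Following [RS20], we study an object through the posets of circuits into it.

**Definition 2.1.** A *choice presheaf* is a functor $E:\mathbf F^{\mathrm{op}}\to\mathbf{Pos}$ that takes finite coproducts to products, together with a natural monotone binary operation satisfying the medial law

$$(F_{00}\cdot F_{01})\cdot(F_{10}\cdot F_{11})=(F_{00}\cdot F_{10})\cdot(F_{01}\cdot F_{11}).$$

It is a *midpoint presheaf* if the operation is also commutative and idempotent.

We call the elements of $E(\mathbf 1)$ *points*. We regard a point as an element of every $E(W)$, by restriction along $W\to\mathbf 1$.

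A family of points $(x_s)_{s\in S}$ is an element of $E(\underline S)$. Its restriction along a measurement $(P_s)$ on $H$ is written

$$\sum_sP_s\triangleright x_s\in E(H).$$

This is the circuit that measures and continues with $x_s$ on outcome $s$. We call $E$ *spectral* if

$$\sum_sP_s\triangleright x_s\le\sum_tQ_t\triangleright y_t\ \text{ and }\ Q_tP_s\ne0\quad\Longrightarrow\quad x_s\le y_t.$$

**Proposition 2.2.** *Let $T$ be a strong monad on a category of quantum domains $\mathbf K$, with an exchangeable coin $c$. For every object $\mathcal X$, the functor $E=\mathbf K(-,T\mathcal X)$ is a spectral choice presheaf. Its operation is commutative if $c$ is symmetric, and idempotent if $c$ is discardable.*

*Proof.* Every function from a finite quantum set to $T\mathcal X$ is monotone, so it lies in $\mathbf K$. Functions out of a disjoint union are tuples, ordered componentwise. Thus $E$ takes finite coproducts to products. It is spectral by Lemma 1.4.

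We define the operation using the correspondence between generic effects and algebraic operations [PP03]. For a finite set $S$, a point $s:\mathbf 1\to T\underline S$ and a morphism $\Phi:\mathcal W\otimes\underline S\to T\mathcal X$, put

$$\mathrm{op}_s(\Phi)=\Phi\bullet(\tau\circ(\mathcal W\otimes s)):\mathcal W\to T\mathcal X.$$

This is natural in $\mathcal W$, because $\tau$ is. Let $F_0\cdot F_1=\mathrm{op}_c([F_0,F_1])$.

For monotonicity, suppose that $F_i\sqsubseteq G_i$ in $E(W)$ for $i=0,1$. Let $\mathbb S$ be the two-element chain. By Lemma 1.3, these four maps form a monotone function $\Phi:W\otimes\underline{\mathbb S}\otimes\underline2\to T\mathcal X$. Its domain is finite, so it lies in $\mathbf K$. Therefore $\mathrm{op}_c(\Phi):W\otimes\underline{\mathbb S}\to T\mathcal X$ is monotone. By naturality its components are $F_0\cdot F_1$ and $G_0\cdot G_1$, and Lemma 1.3 orders them.

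It remains to check the equations. The strength axioms make $W\otimes-$ a functor on the Kleisli category. Consequently, for $r:\underline S\to T\underline{S'}$ and a family $F=(F_j)_{j\in S'}$,

$$\mathrm{op}_{r\bullet s}(F)=\mathrm{op}_s\big((\mathrm{op}_{r_i}(F))_{i\in S}\big),\qquad \mathrm{op}_{\eta\circ j}(F)=F_j.$$

In particular, $\mathrm{op}_{Th\circ s}(F)=\mathrm{op}_s((F_{h(i)})_i)$ for a function $h:S\to S'$, and

$$(F_{00}\cdot F_{01})\cdot(F_{10}\cdot F_{11})=\mathrm{op}_{c^{(2)}}(F).$$

Taking $h$ to be the swap, negation and $!$ gives the medial, commutative and idempotent laws under the respective hypotheses. ∎

### 2.2. Counting operations

Fix a choice presheaf $E$. By an *operation* we mean a natural family of monotone maps $E(W)^N\to E(W)$.

**Definition 2.3.** A *counter* of arity $N\ge2$ is an operation $\mu$ such that:

1. $\mu$ is invariant under all permutations of its arguments;
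2. $\mu$ depends on its first two arguments only through $\beta(F_1,F_2)$, for some symmetric binary operation $\beta$.

**Lemma 2.4.**

1. *Let $z$ be a point. Define $g_0=\nu_0=z$, $\lambda_0(F)=F$, and*

$$g_{n+1}=g_n\cdot g_n,\qquad\lambda_{n+1}(F)=\lambda_n(F)\cdot g_n,$$

$$\nu_{n+1}(F_1,\dots,F_{n+1})=\nu_n(F_1,\dots,F_n)\cdot\lambda_n(F_{n+1}).$$

*Then $\nu_N$ is a counter for every $N\ge2$.*

2. *If the binary operation is commutative and $N\ge2$ is a power of two, then the product $\sigma_N(F_1,\dots,F_N)$ bracketed as a complete binary tree is a counter.*

*Proof.* (1) Unfolding the definition twice gives

$$\nu_{n+2}(F_1,\dots,F_{n+2})=\big(\nu_n(F_1,\dots,F_n)\cdot\lambda_n(F_{n+1})\big)\cdot\big(\lambda_n(F_{n+2})\cdot g_n\big).$$

The medial law exchanges the last two arguments. By induction the first $n+1$ arguments can be permuted freely, so all permutations are allowed. Take $\beta=\nu_2$.

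(2) The case $N=2$ is commutativity. For larger $N$, each half of the arguments can be permuted by induction. The medial law exchanges the second and third quarters. Conjugating a transposition between the first two quarters by this exchange gives a transposition between the two halves. These permutations generate the symmetric group. Take $\beta$ to be the binary operation itself. ∎

As a program, $\nu_N$ tosses $N$ coins. If exactly one toss gives $1$, its position selects an argument. Otherwise the program continues with $z$.

### 2.3. Counting projections

Now fix points $x\le y$ and a finite-dimensional Hilbert space $H$. For a projection $P$ on $H$, let

$$\widehat P=(1-P)\triangleright x+P\triangleright y\in E(H).$$

Write $[P_1,\dots,P_N]$ for a multiset of projections. For a multiset $A$, write $|A|$ for its size and $\Sigma A$ for the operator sum of its members.

Let $\preccurlyeq$ be the least preorder on finite multisets that is compatible with multiset addition and contains the *basic moves*

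$$[P]\preccurlyeq[Q]\quad(P\le Q),\qquad\qquad[P,Q]\preccurlyeq[P+Q,0]\preccurlyeq[P,Q]\quad(PQ=0).$$

All moves preserve size.

For a counter $\mu$ of arity $N$, put

$$\mu[P_1,\dots,P_N]=\mu(\widehat P_1,\dots,\widehat P_N).$$

Let $m_k$ be the point obtained by applying $\mu$ to $k$ copies of $y$ and $N-k$ copies of $x$. Monotonicity gives $m_0\le\dots\le m_N$.

**Lemma 2.5.** *Let $A$ and $B$ be multisets of size $N$.*

1. *If the members of $A$ commute and $\Sigma A=\sum_kk\,\Pi_k$ is the spectral decomposition, then $\mu A=\sum_k\Pi_k\triangleright m_k$.*
2. *If $A\preccurlyeq B$, then $\mu A\le\mu B$.*

*Proof.* Let $P_1,\dots,P_n$ commute. Let $(\Pi_s)$ be their nonzero joint eigenprojections, indexed by the strings $s\in2^n$ of eigenvalues. Put $z_0=x$ and $z_1=y$. Each measurement $(1-P_i,P_i)$ factors through $(\Pi_s)$, so $\widehat P_i=\sum_s\Pi_s\triangleright z_{s_i}$.

For any $n$-ary operation $\omega$, naturality along this measurement and along its outcomes gives

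$$\omega(\widehat P_1,\dots,\widehat P_n)=\sum_s\Pi_s\triangleright\omega(z_{s_1},\dots,z_{s_n}).\tag{1}$$

Part (1) follows by grouping the strings $s$ according to their number of ones.

For part (2) it suffices to treat one basic move, with the other members of the multiset unchanged. If $P\le Q$, then $P$ and $Q$ commute, and on each joint eigenspace the point selected by $\widehat P$ is below the point selected by $\widehat Q$. So $\widehat P\le\widehat Q$, and we use monotonicity of $\mu$.

If $PQ=0$, then equation (1) and $\beta(x,y)=\beta(y,x)$ give

$$\beta(\widehat P,\widehat Q)=\beta(\widehat{P+Q},\widehat0).$$

By symmetry of $\mu$ we may place these two arguments first, and then $\mu$ sees them only through $\beta$. ∎

In part (2), the unchanged members need not commute with $P$ or $Q$. The next section exploits this.

## 3. Quantum cpos have no probabilistic powerdomain

**Theorem 3.1.** *Let $E$ be a spectral choice presheaf, let $x\le y$ be points, and let $\mu$ be a counter of arity $N\ge4$. Then*

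$$m_1=m_2=\dots=m_{N-1}.$$

*Proof.* In $\mathbb C^3$ consider the vectors

$$u=(1,1,1),\qquad b_1=(0,1,1),\qquad c_1=(1,0,0),$$

$$v=(1,1,-1),\qquad b_2=(1,0,1),\qquad c_2=(0,1,0).$$

Write the corresponding capital letters for the projections onto their spans. For $i=1,2$ we have $u=b_i+c_i$, $b_i\perp c_i$ and $b_i\perp v$. Also $c_1\perp c_2$. Hence

$$\begin{aligned}[U,U,0,0]&\preccurlyeq[B_1+C_1,\;B_2+C_2,\;0,\;0]\\&\preccurlyeq[B_1,\;C_1,\;B_2,\;C_2]\\&\preccurlyeq[B_1,\;B_2,\;C_1+C_2,\;0]\\&\preccurlyeq[1-V,\;1-V,\;1,\;0].\end{aligned}$$

Let $0\le j\le N-4$. Add $j$ copies of $1$ and $N-4-j$ copies of $0$ to both ends of this chain. Each end consists of commuting projections, so Lemma 2.5 gives

$$U\triangleright m_{j+2}+(1-U)\triangleright m_j\;\le\;V\triangleright m_{j+1}+(1-V)\triangleright m_{j+3}.$$

Since $\langle v|u\rangle=1$, we have $VU\ne0$. As $E$ is spectral, $m_{j+2}\le m_{j+1}$. The opposite inequality always holds, so $m_1=\dots=m_{N-2}$.

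Finally, reverse the order on every $E(W)$ and exchange $x$ with $y$. The presheaf is still spectral, $\mu$ is still a counter, and $m_k$ becomes $m_{N-k}$. The same argument gives $m_2=\dots=m_{N-1}$. ∎

*Adequacy.* Consider the programs

$$M::=\mathsf{skip}\mid\Omega\mid M\oplus M.$$

Their termination probabilities are $1$ for $\mathsf{skip}$, $0$ for $\Omega$, and the average for $\oplus$.

A strong monad with a coin interprets these programs as points of $T\mathbf 1$. The program $\mathsf{skip}$ denotes $\eta$, choice denotes $\mathrm{op}_c$, and $\Omega$ denotes some point $\bot\sqsubseteq\eta$. This inequality holds whenever recursion is interpreted by least fixed points. The interpretation is *adequate* if programs with equal denotations have equal termination probabilities.

**Corollary 3.2.** *Let $T$ be a strong monad on $\mathbf{qCPO}$, or on any category of quantum domains, with a coin $c$ and a point $\bot\sqsubseteq\eta$. Suppose that $c$ is exchangeable, as it is whenever $T$ is commutative.*

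1. *There are programs with termination probabilities $\frac1{16}$, $\frac2{16}$ and $\frac3{16}$ that have the same denotation. So the interpretation is not adequate.*
2. *If $c$ is also symmetric, then for every $n\ge2$ there are programs with termination probabilities $2^{-n}$ and $1-2^{-n}$ that have the same denotation.*

*Proof.* Apply Theorem 3.1 to the presheaf of Proposition 2.2, with $\mathcal X=\mathbf 1$, $x=\bot$ and $y=\eta$.

For (1), use the counter $\nu_4$ with $z=\bot$. It is a complete binary tree of depth four in which each argument occupies one leaf and all other leaves are $\bot$. So $m_k$ denotes a program with termination probability $k/16$.

For (2), use $\sigma_{2^n}$. Now $m_k$ denotes a program with termination probability $k/2^n$. ∎

*What remains of probabilistic choice.* In a midpoint presheaf, for dyadic $t=k/2^n\in[0,1]$, let $x+_ty$ be the result of applying $\sigma_{2^n}$ to $k$ copies of $y$ and $2^n-k$ copies of $x$. Idempotence allows us to double every leaf, so this does not depend on $n$. We have

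$$(x+_sy)\cdot(x+_ty)=x+_{(s+t)/2}y.$$

If $x\le y$, then $x+_ty$ is monotone in $t$.

**Corollary 3.3.** *Let $T$ be a strong monad on a category of quantum domains, with an exchangeable, symmetric and discardable coin.*

1. *For points $x\sqsubseteq y$ of $T\mathcal X$, the point $x+_ty$ is the same for all dyadic $t\in(0,1)$.*
2. *Suppose that $T\mathcal X$ has a least point $\bot$, and that each point $z$ is the supremum of the chain $z_0=\bot$, $z_{n+1}=z\cdot z_n$. Then $z\cdot z'$ is the least upper bound of the points $z$ and $z'$.*

The hypothesis in (2) says that retrying a coin until it succeeds, and then running $z$, is the same as running $z$.

*Proof.* Part (1) is Theorem 3.1 for the counters $\sigma_{2^n}$.

For (2), we have $z_n=\bot+_{1-2^{-n}}z$. By (1), this equals $z\cdot\bot$ for all $n\ge1$. Taking the supremum gives $z=z\cdot\bot\sqsubseteq z\cdot z'$, and likewise $z'\sqsubseteq z\cdot z'$. If $w$ is an upper bound of $z$ and $z'$, then $z\cdot z'\sqsubseteq w\cdot w=w$. ∎

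Any extension to quantum cpos of the probabilistic powerdomain, or of the subdistribution monad on quantum sets, would have substochastic matrices as its Kleisli maps between finite sets. Even this much is incompatible with recursion.

**Corollary 3.4.** *Let $T$ be a strong monad on $\mathbf{qCPO}$. Suppose that its Kleisli category on finite sets is isomorphic to the category of substochastic matrices, by an isomorphism that fixes the ordinary functions. Then the probability $0$ is not below the probability $1$ in $T\mathbf 1$.*

*Proof.* The coin $(\frac12,\frac12)$ is exchangeable, because $c^{(2)}$ is the uniform distribution. On points of $T\mathbf 1$, the operation $x\cdot y=[x,y]\bullet c$ is the average. If $0\sqsubseteq1$, taking $\bot=0$ would give an adequate interpretation, contrary to Corollary 3.2. ∎

These results do not exclude intensional models that distinguish the two orders in which a pair of coins can be tossed. In such a model, independent circuits could not be composed in parallel in the usual monoidal way.

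## 4. A fair coin forces the Löwner order

We now drop the spectral condition and ask what order a model with a fair coin must have. Fix a midpoint presheaf $E$ and points $x\le y$.

A *dyadic effect* on $H$ is an operator $0\le a\le1$ with dyadic rational eigenvalues. If $a=\sum_tt\,\Pi_t$ is its spectral decomposition, put

$$\widehat a=\sum_t\Pi_t\triangleright(x+_ty).$$

This extends the notation $\widehat P$. If $a\le b$ and the two effects commute, then a joint measurement shows that $\widehat a\le\widehat b$. We write $a<b$ when $b-a$ is positive definite.

**Theorem 4.1.** *Let $3\le\dim H<\infty$, and let $a<b$ be dyadic effects on $H$. Then $\widehat a\le\widehat b$ in $E(H)$.*

The proof is postponed until after the next lemma. We use Gleason's theorem [Gle57] in the following form. If $3\le\dim H<\infty$, every nonnegative function on projections that is additive on orthogonal pairs and sends $1$ to $1$ has the form $P\mapsto\operatorname{tr}(\rho P)$ for a density operator $\rho$.

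**Lemma 4.2.** *Let $3\le\dim H<\infty$, and let $A,B$ be multisets of projections with $|A|=|B|$ and $\Sigma A<\Sigma B$. There are an integer $k\ge1$ and a multiset $Z$ such that*

$$jkA+Z\preccurlyeq jkB+Z\qquad\text{for all }j\ge1.$$

*Proof.* Let $\mathcal V$ be the rational vector space of formal combinations of projections whose coefficients sum to zero. Let $\mathcal C\subseteq\mathcal V$ consist of the nonnegative rational combinations of the differences $Y-X$, for basic moves $X\preccurlyeq Y$. Put $e=[1]-[0]$.

The vectors $[P]-[0]$ span $\mathcal V$, and $e\pm([P]-[0])\in\mathcal C$. So for each $w\in\mathcal V$ there is a rational $t$ with $te-w\in\mathcal C$. The linear extension of $\Sigma$ sends $\mathcal C$ to positive operators and $e$ to $1$, so these $t$ are bounded below. Therefore

$$p(w)=\inf\{t\in\mathbb Q: te-w\in\mathcal C\}$$

is a real-valued sublinear function on $\mathcal V$.

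By the Hahn–Banach theorem for rational vector spaces, there is a $\mathbb Q$-linear $f:\mathcal V\to\mathbb R$ with $f\le p$ and $f(A-B)=p(A-B)$. Since $p(-w)\le0$ for $w\in\mathcal C$, the function $f$ is nonnegative on $\mathcal C$. Since $p(e)\le1$ and $p(-e)\le-1$, we have $f(e)=1$.

The second kind of basic move goes both ways, so $P\mapsto f([P]-[0])$ is additive on orthogonal pairs. Gleason's theorem gives a density operator $\rho$ with

$$p(A-B)=f(A-B)=\operatorname{tr}\big(\rho\,(\Sigma A-\Sigma B)\big)<0.$$

Thus $te+B-A\in\mathcal C$ for some $t<0$. As $e\in\mathcal C$, it follows that $B-A\in\mathcal C$.

Clearing denominators gives $k(B-A)=\sum_i(Y_i-X_i)$ for some $k\ge1$ and finitely many basic moves $X_i\preccurlyeq Y_i$. With $Z=\sum_iX_i$, we obtain

$$kA+Z\preccurlyeq kA+\sum_iY_i=kB+Z.$$

Applying this $j$ times proves the claim. ∎

*Proof of Theorem 4.1.* Choose a dyadic $\delta>0$ such that $a'=a+\delta$ and $b'=b-\delta$ satisfy $a'<b'$. Both are dyadic effects. Choose a power of two $r$ such that $ra'$ and $rb'$ have integer eigenvalues.

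Let $A$ be the multiset of spectral projections of $a'$ for the intervals $[i/r,1]$, where $i=1,\dots,r$. Its members commute, and $\Sigma A=ra'$. Define $B$ from $b'$ in the same way, and take $k$ and $Z$ from Lemma 4.2.

For a large power of two $N$, let $j$ be the largest integer with $jkr+|Z|\le N$. Put $\theta=jkr/N$. Since $|Z|\,[0]\preccurlyeq Z\preccurlyeq|Z|\,[1]$, we have

$$jkA+(N-jkr)[0]\;\preccurlyeq\;jkB+(N-jkr)[1].$$

Each side consists of $N$ commuting projections. Lemma 2.5 for the counter $\sigma_N$ gives

$$\widehat{\theta a'}\le\widehat{\theta b'+1-\theta}.$$

As $N$ grows, $\theta$ tends to $1$, so we may assume that $1-\theta\le\theta\delta$. Then $a\le\theta a'$ and $\theta b'+1-\theta\le b$. Each of these inequalities is between commuting effects, so

$$\widehat a\le\widehat{\theta a'}\le\widehat{\theta b'+1-\theta}\le\widehat b.\qquad∎$$

No inequality outside the Löwner order is forced. To see this, let $E(W)$ be the effects of $\ell^\infty(W)$ in the Löwner order, with averaging as the operation and $x=0$, $y=1$. This is a midpoint presheaf in which $\widehat a=a$.

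## 5. Ordered quantum sets with a probabilistic powerdomain

Theorem 4.1 shows that the order on measurements into a domain cannot be determined by non-orthogonality of their outcomes. We therefore make that order part of the structure of the domain.

We use the following result of Day and Kelly [Day70, Day72, Kel82], in the form given in [RS20, §4]. The base is $\mathbf{CPO}$, which is cartesian closed and locally presentable.

**Lemma 5.1.** *Let $\mathbf A$ be a small symmetric monoidal $\mathbf{CPO}$-category. Let $\mathcal F$ be a set of colimit cones in $\mathbf A$ that is closed under tensoring with objects. The category $[\mathbf A^{\mathrm{op}},\mathbf{CPO}]_{\mathcal F}$ of enriched functors taking these cones to limits is reflective in the category of all enriched presheaves. It is complete, cocomplete and symmetric monoidal closed. The reflection is strong monoidal for Day convolution, and the Yoneda embedding restricts to a strong monoidal functor into this category.*

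The category $\mathbf F$ is dual to the category of finite-dimensional C\*-algebras and unital $*$-homomorphisms. Finite limits of such algebras are computed on the underlying vector spaces, so tensoring preserves them.

Give $\mathbf F$ discrete hom-objects, pass to a small skeleton, and let $\mathcal F$ consist of all its finite colimit cones. Define

$$\mathbf Q=[\mathbf F^{\mathrm{op}},\mathbf{CPO}]_{\mathcal F}.$$

For completely positive maps, the Löwner order is given by $f\le g$ when $g-f$ is completely positive.

**Theorem 5.2.**

1. *The category $\mathbf Q$ is $\mathbf{CPO}$-enriched, complete, cocomplete and symmetric monoidal closed. It has a linear/non-linear adjunction with $\mathbf{CPO}$.*
2. *Every object of $\mathbf Q$ is, up to isomorphism, a quantum set $\mathcal X$ with a cpo structure on each set $\mathbf{qSet}(W,\mathcal X)$, for $W$ finite. Discrete orders give a full embedding of $\mathbf{qSet}$. There is a faithful functor $\mathbf{qCPO}\to\mathbf Q$ that keeps the underlying quantum set.*
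3. *There is a commutative enriched monad $\mathcal D$ on $\mathbf Q$ such that every cpo $(\mathcal DE)(W)$ has a least element. For all quantum sets $\mathcal W$ and $\mathcal X$,*

$$\mathbf Q(\mathcal W,\mathcal D\mathcal X)\cong\{\text{normal completely positive subunital maps }\ell^\infty(\mathcal X)\to\ell^\infty(\mathcal W)\},$$

*with the Löwner order on the right. This isomorphism respects composition, and it respects tensor products of finite quantum sets.*

*Proof.* (1) This follows from Lemma 5.1. The linear/non-linear adjunction is the copower adjunction $(-)\odot\mathbf 1\dashv\mathbf Q(\mathbf 1,-)$, as in [RS20, §4].

(2) The set-valued functor underlying an object of $\mathbf Q$ preserves finite limits. It is therefore a directed colimit of representables, corresponding to an inverse system $(A_j)$ of finite-dimensional C\*-algebras.

For fixed $j$, the images of the maps $A_k\to A_j$ stabilise, by finite dimensionality. Replacing each $A_j$ by this stable image leaves the colimit functor unchanged and makes all transition maps surjective. A surjection of finite-dimensional C\*-algebras deletes simple summands. So we have a directed system of inclusions of finite quantum sets. Let $\mathcal X$ be its union. A function from a finite quantum set meets only finitely many atoms, so the functor is $\mathbf{qSet}(-,\mathcal X)$.

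Conversely, each $\mathbf{qSet}(-,\mathcal X)$ preserves finite limits. Natural transformations between such functors are functions, by the Yoneda lemma and because a quantum set is the coproduct of its atoms. This gives the full embedding.

Send a quantum cpo $\mathcal X$ to $\mathbf{qCPO}(-,\mathcal X)$, restricted to $\mathbf F$. This is a $\mathbf{CPO}$-valued functor, by the enrichment of $\mathbf{qCPO}$. It takes coproducts to products, and it takes coequalizers to equalizers of sets. A coequalizer map $q$ corresponds to the inclusion of a subalgebra, so it satisfies $qq^\dagger=I$ [Kor20]. Hence $Fq\sqsubseteq Gq$ if and only if $F\sqsubseteq G$, and these are also equalizers of cpos.

(3) Let $\mathbf C$ have the same objects as $\mathbf F$. Its morphisms $W\to X$ are the completely positive subunital maps $\ell^\infty(X)\to\ell^\infty(W)$, in the Löwner order. This is a symmetric monoidal $\mathbf{CPO}$-category [Sel04].

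The inclusion $i:\mathbf F\to\mathbf C$ preserves finite colimits in the enriched sense. Indeed, maps into a product of algebras are tuples of maps. Maps into an equalizer subalgebra are the maps with image in that subalgebra. In both cases the orders agree. So Lemma 5.1 applies to

$$\mathbf L=[\mathbf C^{\mathrm{op}},\mathbf{CPO}]_{i\mathcal F}.$$

Restriction $i^*:\mathbf L\to\mathbf Q$ has an enriched left adjoint $i_!$, given by left Kan extension followed by reflection. Write $r_{\mathbf Q}$ and $r_{\mathbf L}$ for the two reflections. Then $i_!r_{\mathbf Q}\cong r_{\mathbf L}\mathrm{Lan}_i$, since both sides are left adjoint to restriction.

The functor $\mathrm{Lan}_i$ is strong symmetric monoidal [IK86], and so are the reflections. Hence $i_!$ is strong symmetric monoidal, and it extends $i$ monoidally along the Yoneda embeddings. Therefore $\mathcal D=i^*i_!$ is a symmetric monoidal monad, that is, a commutative monad [Koc72]. On finite quantum sets its Kleisli category is $\mathbf C$, with the usual tensor product.

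Let $L$ be an object of $\mathbf L$. The zero endomorphism of $W$ in $\mathbf C$ factors through the empty quantum set, which $L$ sends to a singleton. So it induces a constant map on $L(W)$. This map is below the identity, so its value is a least element. This applies in particular to $L=i_!E$.

It remains to compute $i_!\mathcal X$ for an arbitrary quantum set $\mathcal X$. Let $L_{\mathcal X}(W)$ be the cpo of normal completely positive subunital maps $\ell^\infty(\mathcal X)\to\ell^\infty(W)$. The argument used for $i$ shows that $L_{\mathcal X}$ is an object of $\mathbf L$.

As a presheaf, $\mathcal X$ is the directed union of its finite subsets of atoms $S$. Therefore

$$\mathbf Q(\mathcal X,i^*L)\cong\lim_SL(S).$$

We show that $\mathbf L(L_{\mathcal X},L)$ is the same limit. A natural transformation $\theta:L_{\mathcal X}\to L$ gives a compatible family $\xi_S\in L(S)$ by evaluation at the inclusions $S\to\mathcal X$. Conversely, given such a family, put

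$$\theta_W(f)=\sup_S\,L(f_S)(\xi_S),\tag{2}$$

where $f_S\in\mathbf C(W,S)$ is the restriction of $f$ to the summands in $S$.

The terms in (2) increase with $S$, because $L$ is locally monotone and the $\xi_S$ are compatible. Since $f$ is subunital with finite-dimensional codomain, it is nonzero on only countably many summands. The terms therefore have a countable cofinal chain, and the supremum exists.

Formula (2) is natural in $W$, and it is continuous in $f$ by interchange of suprema. It returns $\xi_S$ at the inclusion of $S$. It is the only continuous natural transformation that does so, because a normal map is the supremum of its finite truncations. Both directions of this correspondence are monotone. Thus $i_!\mathcal X\cong L_{\mathcal X}$.

Finally,

$$\mathbf Q(\mathcal W,\mathcal D\mathcal X)\cong\mathbf L(L_{\mathcal W},L_{\mathcal X})\cong\lim_SL_{\mathcal X}(S),$$

where $S$ ranges over the finite subsets of $\mathcal W$. The last cpo consists of the normal completely positive subunital maps $\ell^\infty(\mathcal X)\to\ell^\infty(\mathcal W)$. Such a map corresponds to the transformation $L_{\mathcal W}\to L_{\mathcal X}$ given by composition with it, so composition is respected. ∎

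In particular, the points of $\mathcal D\mathbf 1$ form the interval $[0,1]$ with its usual order, and the fair coin acts by averaging. The programs $M_1$ and $M_2$ of the introduction denote $\frac14$ and $\frac12$.

## Summary

In Section 2 we turned a strong monad with a coin into a copower-preserving presheaf with a monotone choice operation. In Section 3 we showed that the order of a quantum poset prevents this operation from recording probabilities. So quantum cpos carry no probabilistic powerdomain, and no adequate commutative monad for coin tossing and divergence. In Section 4 we showed that a fair coin forces the strict Löwner order on dyadic effects. In Section 5 we used Day's construction to obtain a category of ordered quantum sets that accommodates this order and carries the desired monad.
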